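\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vt}{\mathbin{\overline\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Almost transitive renormings]
{Almost transitive renormings of Schatten classes and
noncommutative \(L_p\)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(1<p,q<\infty\).  For the Lorentz--Schatten ideals we show that
\[
 \cC_{p,q}\text{ has an equivalent almost transitive norm}
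 \quad\Longleftrightarrow\quad p=q=2.
\]
This settles the case of the Schatten classes, left open by Dilworth
and Randrianantoanina.  For \(p\ne2\) and an infinite-dimensional
semifinite von Neumann algebra \(\cM\) with separable predual, we obtain
\[
 L_p(\cM)\text{ has an equivalent almost transitive norm}
 \quad\Longleftrightarrow\quad L_p(\cM)\simeq L_p(0,1).
\]
If \(\cM\) is instead an injective factor, such a norm exists exactly
when the flow of weights of \(\cM\) has an invariant normal state.
\end{abstract}

\maketitle

\section{Introduction}

A norm on a Banach space is \emph{almost transitive} if the group of
surjective linear isometries has dense orbits in the unit sphere.  An
\emph{almost transitive renorming} is an equivalent norm with this
property.  For \(1<p,q<\infty\), we write \(\cC_{p,q}\) for the
Lorentz--Schatten ideal on \(\ell_2\), \(\cC_p=\cC_{p,p}\) for the
Schatten class, and \(\cC_p^n\) for its \(n\times n\) version.  The
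Haagerup \(L_p\)-space of a von Neumann algebra \(\cM\) is denoted by
\(L_p(\cM)\), so that \(\cC_p=L_p(B(\ell_2))\).  We call \(\cM\)
\emph{subhomogeneous} if it is a finite direct sum of matrix algebras
over abelian von Neumann algebras.  The symbol \(\simeq\) stands for
isomorphism of Banach spaces.

Mazur's rotation problem asks whether a separable Banach space whose
isometries act transitively on the sphere must be a Hilbert space.  The
norm of \(L_p(0,1)\) is almost transitive, and Deville, Godefroy, and
Zizler \cite{DGZ} asked whether every superreflexive space has an
almost transitive renorming.  Ferenczi and Rosendal \cite{FR} gave a
counterexample.  Dilworth and Randrianantoanina \cite{DR} then proved
that for \(p\ne2\) there is no such renorming of \(\ell_p\), or of any
infinite-dimensional subspace of a quotient of \(\ell_p\).  Their
obstruction is that an almost transitive space with a basis must have
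\(\ell_2^2\) in its asymptotic structure.

A space containing \(\ell_2\) escapes this obstruction, and the
existence of an almost transitive renorming of \(\cC_p\), \(p\ne2\),
was left open in \cite{DR}; see \cite{CFR} for a survey of the subject.
Local properties cannot decide the question.  Indeed, let
\(\cR_\infty\) be the injective factor of type \(\mathrm{III}_1\).  Then
\(L_p(\cR_\infty)\) contains a complemented copy of \(\cC_p\), and its
norm is almost transitive by a theorem of Connes and St{\o}rmer
\cite{CS}.  We answer the question for all semifinite algebras and all
injective factors with separable predual.

\begin{theorem}\label{thm:classification}
Let \(1<p<\infty\), \(p\ne2\), and let \(\cM\) be a von Neumann algebra.
\begin{enumerate}
\item[(i)] If \(L_p(\cM)\) has an almost transitive renorming, then
either \(\cM\) is subhomogeneous or its flow of weights has an invariant
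normal state.
\end{enumerate}
Suppose in addition that \(\cM\) is infinite-dimensional and has
separable predual.
\begin{enumerate}
\item[(ii)] If \(\cM\) is semifinite, then \(L_p(\cM)\) has an almost
transitive renorming if and only if \(L_p(\cM)\simeq L_p(0,1)\).
\item[(iii)] If \(\cM\) is an injective factor, then \(L_p(\cM)\) has an
almost transitive renorming if and only if the flow of weights has an
invariant normal state, if and only if
\(L_p(\cM)\simeq L_p(\cR_\infty)\).
\end{enumerate}
\end{theorem}

The flow of weights of a semifinite algebra has no invariant normal
state.  Thus part (i) rules out \(\cC_p\), the Bochner space
\(L_p(0,1;\cC_p)\), and the \(L_p\)-space of every factor of type II.
For operator ideals we also treat subspaces and quotients.

\begin{theorem}\label{thm:lorentz}
Let \(1<p,q<\infty\).  Then \(\cC_{p,q}\) has an almost transitive
renorming if and only if \(p=q=2\).  Moreover, a closed subspace of
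\(\cC_{p,q}\) with \(q<2\), or a quotient of \(\cC_{p,q}\) with \(q>2\),
has an almost transitive renorming if and only if it is isomorphic to a
Hilbert space.
\end{theorem}

In particular, the isomorphic form of Mazur's problem has a positive
answer for complemented subspaces of \(\cC_p\), and neither
\(\ell_p\oplus\ell_2\) nor \(\ell_p(\ell_2)\) has an almost transitive
renorming when \(p\ne2\).  We do not decide the case of arbitrary
subspaces of \(\cC_p\) for \(p>2\).

The plan of the proof comes from Gao and Huang \cite{GH}, who showed
that \(L_q(0,1)\) does not embed into \(\cC_{p,q}\) for \(q>2\).  In
their argument a Hilbertian sequence leaves a fixed amount of mass in
finitely many rows or columns.  After a subdivision, the gap between
the exponents \(1/2\) and \(1/q\) forces this mass into a shell not used
before.  Finally, a single bounded vector is made to carry arbitrarily
many shells.  Our shells are orthogonal projections in the flow of
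weights.  Almost transitivity supplies the first step, and inequality
\eqref{eq:subdivision} below takes the place of their matrix selection
lemma.  The invariant-state condition is due to Haagerup and Musat
\cite{HM}, who used it to classify preduals up to completely bounded
isomorphism.  The existence statement in part (iii) follows their work
and that of Haagerup, Rosenthal, and Sukochev \cite{HRS}; the
obstructions are what is new here.

Section~\ref{sec:functionals} attaches a functional on the flow of
weights to each element of \(L_p(\cM)\).  Section~\ref{sec:estimates}
rotates ellipsoids into a fixed position and constructs the shells and
the test matrices.  These are combined in Section~\ref{sec:main-proof}
to prove Theorem~\ref{thm:classification}, and
Section~\ref{sec:lorentz} contains the proof of
Theorem~\ref{thm:lorentz}.

\section{Spectral functionals}\label{sec:functionals}

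We refer to \cite{PX} for noncommutative \(L_p\)-spaces and to
\cite[Chapter~XII]{Takesaki} for the flow of weights.  Let \(\cN\) be
the crossed product of \(\cM\) by a modular group, let
\((\theta_s)_{s\in\mathbb R}\) be the dual action, and let \(\tau\) be
the canonical trace on \(\cN\), so that
\(\tau\circ\theta_s=e^{-s}\tau\).  The flow of weights is the
restriction of \(\theta\) to the center \(\cZ\) of \(\cN\).  The space
\(L_p(\cM)\) consists of the \(\tau\)-measurable operators \(z\) with
\(\theta_s(z)=e^{-s/p}z\) for all \(s\).  By \cite[Lemma~4.8]{FK}, their
generalized singular values are
\begin{equation}\label{eq:singular-values}
 \mu_t(z)=\|z\|_p\,t^{-1/p}\qquad(t>0).
\end{equation}
If \(\cM\) is semifinite, then \(\cZ=Z(\cM)\vt L_\infty(\mathbb R)\) and
\(\theta\) acts by translation on the second factor.  In this case
there is no invariant normal state on \(\cZ\).

In the proofs of non-existence all spaces are regarded as real Banach
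spaces.  This covers complex norms as well, since a complex-linear
isometry is real-linear.  The letter \(\E\) denotes the average over
independent uniform signs \(\eps_i=\pm1\).

In this section and the next, \(1<p<2\).  Put
\(\Phi(t)=\sqrt{1+t^2}-1\).  This function is convex and increasing on
\([0,\infty)\), and
\begin{equation}\label{eq:Phi}
 \tfrac13\min\{t^2,t\}\leq\Phi(t)\leq\min\{t^2/2,\,t\}.
\end{equation}
Hence \(\kappa_p=\int_0^\infty\Phi(t^{-1/p})\,dt\) is finite.  For
\(z\in L_p(\cM)\), define
\[
 \rho(z;a)=\kappa_p^{-1}\tau\bigl(a\,\Phi(|z|)\bigr)\qquad(a\in\cZ).
\]
By \eqref{eq:singular-values}, this is a positive normal functional on
\(\cZ\) with
\begin{equation}\label{eq:mass}
 \rho(z;1)=\|z\|_p^p.
\end{equation}
It is a smoothed form of the functional that Haagerup and St{\o}rmer
\cite{HS} associate with \(|z|^p\).  The smoothing makes it convex in
\(z\).

\begin{proposition}\label{prop:rho}
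For each projection \(a\in\cZ\), the function \(z\mapsto\rho(z;a)\) is
even and convex on \(L_p(\cM)\).  For \(z_1,\ldots,z_n\in L_p(\cM)\),
\begin{equation}\label{eq:subdivision}
 \E\,\rho\Bigl(n^{-1/p}\sum_{i=1}^n\eps_iz_i;\,\theta_{\log n}(a)\Bigr)
 \leq\frac3n\sum_{i=1}^n\rho(z_i;a).
\end{equation}
If \(a_1,\ldots,a_n\in\cZ\) are pairwise orthogonal projections, then
\begin{equation}\label{eq:lower}
 \E\Bigl\|\sum_{i=1}^n\eps_iz_i\Bigr\|_p^p\geq\sum_{i=1}^n\rho(z_i;a_i).
\end{equation}
\end{proposition}

\begin{proof}
For a \(\tau\)-measurable operator \(x\), let
\[
 F(x)=\tau(\Phi(|x|))=\int_0^\infty\Phi(\mu_t(x))\,dt .
\]
The function \(\mu(x+y)\) is submajorized by \(\mu(x)+\mu(y)\)
\cite[Theorem~4.4]{FK}, and \(\Phi\) is convex and increasing.
Therefore \(F\) is convex.  Since \(a\) is a central projection,
\(\kappa_p\rho(z;a)=F(az)\), and the first assertion follows.

To prove \eqref{eq:subdivision}, set
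\[
 x_i=\theta_{\log n}(az_i)=n^{-1/p}\,\theta_{\log n}(a)\,z_i .
\]
The scaling of the trace gives \(F(x_i)=F(az_i)/n\), so it suffices to
show that \(\E F(\sum_i\eps_ix_i)\leq3\sum_iF(x_i)\).  Let
\(x_i'=x_i1_{[0,1]}(|x_i|)\) and \(x_i''=x_i-x_i'\).  By \eqref{eq:Phi},
\[
 \tau(|x_i'|^2)+\tau(|x_i''|)\leq3F(x_i).
\]
Put \(u=\sum_i\eps_ix_i'\) and \(v=\sum_i\eps_ix_i''\).  Convexity and
\eqref{eq:Phi} yield
\[
 F(u+v)\leq\tfrac12F(2u)+\tfrac12F(2v)\leq\tau(|u|^2)+\tau(|v|).
\]
Now \(\E\tau(|u|^2)=\sum_i\tau(|x_i'|^2)\) and
\(\tau(|v|)\leq\sum_i\tau(|x_i''|)\), which proves
\eqref{eq:subdivision}.

Finally, let \(z=\sum_i\eps_iz_i\).  By \eqref{eq:mass},
\(\|z\|_p^p\geq\sum_i\rho(z;a_i)\).  Jensen's inequality, applied
conditionally on \(\eps_i\), gives \(\E\rho(z;a_i)\geq\rho(z_i;a_i)\).
This proves \eqref{eq:lower}.
\end{proof}

\section{Ellipsoids, disjoint shells, and test matrices}\label{sec:estimates}

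Almost transitivity controls the position of only one vector.  For an
ellipsoid this is enough, provided that the vector is a longest axis.
We move it to a point where the ratio of the two norms is nearly
maximal.  The resulting statement corresponds to the compression
estimate for Hilbertian sequences in \cite[Section~3]{GH}.

\begin{lemma}\label{lem:capture}
Let \(X\) be a closed subspace of \(L_p(\cM)\), and let \(\|\cdot\|_*\)
be an almost transitive renorming of \(X\), scaled so that
\begin{equation}\label{eq:normalization}
 \sup\{\|x\|_p:\|x\|_*=1\}=1 .
\end{equation}
For every \(\eta>0\) there is a positive normal functional \(\omega\) on
\(\cZ\) with the following property.  If \(H\) is a finite-dimensional
Hilbert space and \(T:H\to(X,\|\cdot\|_*)\) is a contraction, then some
surjective isometry \(g\) of \((X,\|\cdot\|_*)\) satisfies
\begin{equation}\label{eq:capture}
 \rho(gTh;a)\leq\omega(a)+\eta
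\end{equation}
for all projections \(a\in\cZ\) and all \(h\in H\) with \(\|h\|\leq1\).
\end{lemma}

\begin{proof}
Choose \(0<\delta<1\) with \(2\delta^{2-p}\leq\eta\), and then \(x\in X\)
with \(\|x\|_*=1\) and \(\|x\|_p^p\geq1-\delta^2/2\).  Put
\(x'=x/\delta\) and \(\omega=\rho(x';\cdot)\).

We may assume that \(T\ne0\).  Let \(T\) attain its norm \(m\leq1\) at a
unit vector \(h_0\), and set \(x_0=Th_0/m\).  Then \(\|x_0\|_*=1\) and
\(\|x_0\pm\delta Th\|_*\leq\|h_0\pm m\delta h\|\).  For \(\|h\|\leq1\),
the parallelogram law in \(H\) gives
\[
 \tfrac12\bigl(\|x_0+\delta Th\|_*^p+\|x_0-\delta Th\|_*^p\bigr)
 \leq(1+\delta^2)^{p/2}\leq1+\delta^2 .
\]
Take a surjective isometry \(g\) with \(gx_0\) so close to \(x\) that,
for all \(y=gTh\) with \(\|h\|\leq1\),
\[
 \tfrac12\bigl(\|x+\delta y\|_*^p+\|x-\delta y\|_*^p\bigr)
 \leq1+\tfrac32\delta^2\leq\|x\|_p^p+2\delta^2 .
\]
Fix such a \(y\) and define
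\[
 \Delta(a)=\tfrac12\bigl(\rho(x'+y;a)+\rho(x'-y;a)\bigr)-\rho(x';a).
\]
By \eqref{eq:mass} and \eqref{eq:normalization}, the preceding estimate
implies \(\Delta(1)\leq2\delta^{2-p}\leq\eta\).  For a projection \(a\),
convexity gives \(\Delta(1-a)\geq0\), and hence \(\Delta(a)\leq\eta\).
Since \(\rho(\cdot\,;a)\) is even and convex,
\[
 \rho(y;a)\leq\tfrac12\bigl(\rho(y+x';a)+\rho(y-x';a)\bigr)
 =\omega(a)+\Delta(a)\leq\omega(a)+\eta . \qedhere
\]
\end{proof}

The shells are provided by a form of the weakly wandering set
construction of Hajian and Kakutani \cite{HK}.

\begin{lemma}\label{lem:shells}
Suppose that \((\cZ,\theta)\) has no invariant normal state.  Let
\(\omega\) be a positive normal functional on \(\cZ\), let \(\eta>0\),
and let \(L\geq1\).  Then there are positive integers
\(n_1,\ldots,n_L\) and pairwise orthogonal projections
\(a_1,\ldots,a_L\in\cZ\) such that
\begin{equation}\label{eq:shells}
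 \omega\bigl(\theta_{\log n_l}(1-a_l)\bigr)\leq\eta\qquad(1\leq l\leq L).
\end{equation}
\end{lemma}

\begin{proof}
Write \(\cZ=L_\infty(\Omega)\).  The canonical implementation of the
flow gives a strongly continuous unitary group \((W_s)\) on
\(L_2(\Omega)\) which preserves nonnegative functions and satisfies
\[
 \int a\,|W_s\xi|^2=\int\theta_s(a)\,|\xi|^2
 \qquad(a\in\cZ,\ \xi\in L_2(\Omega)).
\]
An invariant unit vector would define an invariant normal state.  Thus
there is none, and the mean ergodic theorem gives
\(t^{-1}\int_0^t\langle W_s\xi,\zeta\rangle\,ds\to0\) as
\(t\to\infty\).  For \(\xi,\zeta\geq0\) the integrand is nonnegative and
uniformly continuous.  Since \(\log(n+1)-\log n\to0\), it follows that
\[
 \liminf_{n\to\infty}\langle W_{\log n}\xi,\zeta\rangle=0 .
\]

Let \(\xi\geq0\) be the square root of the density of \(\omega\).
Choose \(n_1,\ldots,n_L\) successively so that the functions
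\(\xi_l=W_{\log n_l}\xi\) satisfy
\(\langle\xi_l,\xi_1+\cdots+\xi_{l-1}\rangle\leq\eta/L\).  Partition
\(\Omega\) into measurable sets \(A_l\) with \(\xi_l=\max_k\xi_k\) on
\(A_l\), and put \(a_l=1_{A_l}\).  Then
\[
 \omega\bigl(\theta_{\log n_l}(1-a_l)\bigr)
 =\int_{\Omega\setminus A_l}\xi_l^2
 \leq\sum_{k\ne l}\langle\xi_l,\xi_k\rangle\leq\eta . \qedhere
\]
\end{proof}

We also need matrices whose diagonal sums, of the prescribed lengths
\(n_1,\ldots,n_L\), lie in one ellipsoid, while their row sums are
Hilbertian.  The harmonic weights used below are those of the
embezzling states of van Dam and Hayden \cite{vDH}; for the relation
between embezzlement and the flow of weights, see \cite{LSWW}.

\begin{lemma}\label{lem:matrices}
Let \(n_1,\ldots,n_L\leq N\) be positive integers.  There are an
operator \(R:\cC_2^{N^2}\to\cC_p^{N^2}\) with \(\|R\|\leq2\) and matrices
\[
 y^l_{j,i}\in\cC_p^{N^2}
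 \qquad(1\leq l\leq L,\quad j\in\mathbb Z/N\mathbb Z,\quad1\leq i\leq n_l)
\]
with the following properties.  For all \(l\), \(j\), and all signs
\((\eps_i)\), the matrix
\begin{equation}\label{eq:diagonal-sum}
 n_l^{-1/p}\sum_{i=1}^{n_l}\eps_i\,y^l_{j+i,i}
\end{equation}
has norm one and belongs to the image of the unit ball under \(R\).  For
every \(j\) and every choice of indices \(i_l\leq n_l\),
\begin{equation}\label{eq:row-sum}
 \E\Bigl\|\sum_{l=1}^L\eps_l\,y^l_{j,i_l}\Bigr\|_p^p\leq L^{p/2}.
\end{equation}
\end{lemma}

\begin{proof}
Index the rows by \((\mathbb Z/N\mathbb Z)\times\{1,\ldots,N\}\) and the
columns by \(\{1,\ldots,N^2\}\), and write \(e_{(j,k),m}\) for the
matrix units.  With \(\lambda_N=\sum_{k\leq N}1/k\), put
\[
 y^l_{j,i}=\sum_{k=1}^N(k\lambda_N)^{-1/p}\,e_{(j,k),\,n_l(k-1)+i},
 \qquad
 D=\operatorname{diag}\bigl((m\lambda_N)^{-1/p}\bigr)_{m\leq N^2}.
\]
Grouping the terms of \(\lambda_{N^2}\) into blocks of length \(N\)
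shows that \(\lambda_{N^2}\leq2\lambda_N\).  Hence \(\|D\|_p^p\leq2\).
Define
\[
 Rh=\|D\|_p^{p/2}\,hD^{1-p/2}.
\]
H\"older's inequality gives \(\|R\|\leq\|D\|_p\leq2\).

Let \(y\) be the matrix \eqref{eq:diagonal-sum}.  Its nonzero entries
are indexed by the pairs \((i,k)\) and lie in distinct rows and distinct
columns.  The entry with index \((i,k)\) has modulus
\((n_lk\lambda_N)^{-1/p}\), so \(\|y\|_p=1\).  This entry lies in a
column \(m\leq n_lk\).  Therefore \(y=wD\) with \(\|w\|_\infty\leq1\),
and
\[
 y=Rh,\qquad h=\|D\|_p^{-p/2}\,wD^{p/2},\qquad\|h\|_2\leq1 .
\]

The matrix \(Q_j=y^l_{j,i}(y^l_{j,i})^*\) depends only on \(j\), and
\(\Tr Q_j^{p/2}=1\).  If \(Y=\sum_l\eps_ly^l_{j,i_l}\), then
\(\E YY^*=LQ_j\).  Since \(A\mapsto\Tr A^{p/2}\) is concave on positive
matrices, \eqref{eq:row-sum} follows.
\end{proof}

\section{Proof of the classification}\label{sec:main-proof}

The range \(p>2\) is reduced to \(p<2\) by the following known fact; see
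\cite{BR}.

\begin{lemma}\label{lem:dual}
If the norm of a reflexive space \(X\) is almost transitive, then so is
the dual norm.
\end{lemma}

\begin{proof}
Since \(X\) is an Asplund space, its norm is Fr\'echet differentiable at
some unit vector \(x_0\), with derivative \(f_0\).  A unit functional
\(f\) attains its norm at a unit vector \(x\).  Choose surjective
isometries \(g_n\) with \(g_nx_0\to x\).  Then \((g_n^*f)(x_0)\to1\), so
\(g_n^*f\to f_0\) in norm by \v Smulyan's criterion.  Equivalently,
\((g_n^*)^{-1}f_0\to f\).  Thus the orbit of \(f_0\) is dense in the dual
sphere, and hence so is every orbit.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let \(1<p<2\), and suppose that the flow of weights of \(\cM\) has no
invariant normal state.  If a closed subspace \(X\subset L_p(\cM)\)
contains the spaces \(\cC_p^n\) uniformly isomorphically, then \(X\) has
no almost transitive renorming.
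\end{proposition}

\begin{proof}
Suppose that \(\|\cdot\|_*\) is such a renorming, scaled as in
\eqref{eq:normalization}, and let \(G\) be its group of surjective
isometries.  Choose uniformly isomorphic embeddings
\(U_n:\cC_p^n\to(X,\|\cdot\|_*)\) of norm \(1/2\).  Since the two norms
on \(X\) are equivalent, there is \(\gamma>0\) such that
\begin{equation}\label{eq:U-bounds}
 \gamma\|y\|_p\leq\|gU_ny\|_p\leq\|y\|_p
 \qquad(n\geq1,\ g\in G,\ y\in\cC_p^n).
\end{equation}
Put \(\eta=\gamma^p/4\) and take \(\omega\) from
Lemma~\ref{lem:capture}.

Fix \(L\geq1\).  Let \(n_l\) and \(a_l\) be given by
Lemma~\ref{lem:shells}, and apply Lemma~\ref{lem:matrices} with
\(N=\max_ln_l\).  The operator \(T=U_{N^2}R\) is a contraction into
\((X,\|\cdot\|_*)\).  Let \(g\in G\) satisfy \eqref{eq:capture} for this
\(T\), and write
\[
 z^l_{j,i}=gU_{N^2}\,y^l_{j,i}.
\]

Fix \(l\) and \(j\).  For any choice of signs, the vector
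\[
 z=n_l^{-1/p}\sum_{i=1}^{n_l}\eps_i\,z^l_{j+i,i}
\]
has the form \(gTh\) with \(\|h\|\leq1\), and \(\|z\|_p\geq\gamma\) by
\eqref{eq:U-bounds}.  From \eqref{eq:mass}, \eqref{eq:capture}, and
\eqref{eq:shells} we obtain
\[
 \rho\bigl(z;\theta_{\log n_l}(a_l)\bigr)
 =\|z\|_p^p-\rho\bigl(z;\theta_{\log n_l}(1-a_l)\bigr)
 \geq\gamma^p-2\eta=\frac{\gamma^p}2 .
\]
Averaging over the signs and using \eqref{eq:subdivision} gives
\begin{equation}\label{eq:recorded-shell}
 \frac1{n_l}\sum_{i=1}^{n_l}\rho(z^l_{j+i,i};a_l)\geq\frac{\gamma^p}6 .
\end{equation}
Thus the pieces of the \(l\)-th subdivision carry, on average, a fixed
amount of mass in the shell \(a_l\).

It remains to collect these shells in one row.  Sum
\eqref{eq:recorded-shell} over \(l\) and average over
\(j\in\mathbb Z/N\mathbb Z\).  For fixed \(i\), the index \(j+i\) runs
through the whole group, so
\[
 \frac1N\sum_j\sum_{l=1}^L\frac1{n_l}\sum_{i=1}^{n_l}\rho(z^l_{j,i};a_l)
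 \geq\frac{\gamma^pL}6 .
\]
Consequently there are an index \(j\) and indices \(i_l\leq n_l\) with
\(\sum_l\rho(z^l_{j,i_l};a_l)\geq\gamma^pL/6\).  By \eqref{eq:lower},
\eqref{eq:U-bounds}, and \eqref{eq:row-sum},
\[
 \frac{\gamma^pL}6
 \leq\E\Bigl\|\sum_{l=1}^L\eps_l\,z^l_{j,i_l}\Bigr\|_p^p
 \leq\E\Bigl\|\sum_{l=1}^L\eps_l\,y^l_{j,i_l}\Bigr\|_p^p
 \leq L^{p/2}.
\]
Since \(\gamma\) was fixed before \(L\), and \(p<2\), this fails for
large \(L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}\textup{(i)} and
\textup{(ii)}]
By Lemma~\ref{lem:dual} and the duality \(L_p(\cM)^*=L_{p'}(\cM)\), it
is enough to prove (i) for \(p<2\).  Suppose that \(\cM\) is not
subhomogeneous.  For each \(n\), the type decomposition provides partial
isometries \(v_1,\ldots,v_n\in\cM\) with a common initial projection
\(e\ne0\) and pairwise orthogonal final projections.  If \(d\) is a
positive unit vector in \(eL_p(\cM)e\), then
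\[
 (\alpha_{ij})\longmapsto\sum_{i,j}\alpha_{ij}\,v_i\,d\,v_j^*
\]
embeds \(\cC_p^n\) isometrically into \(L_p(\cM)\).  Part (i) now follows
from Proposition~\ref{prop:obstruction}.

Let \(\cM\) be as in (ii), and suppose that \(L_p(\cM)\) has an almost
transitive renorming.  By (i), \(\cM\) is subhomogeneous.  Hence
\(L_p(\cM)\) is isomorphic to a separable infinite-dimensional
commutative \(L_p\)-space, that is, to \(\ell_p\) or to \(L_p(0,1)\).
The first possibility is excluded by \cite{DR}, and also by
Theorem~\ref{thm:lorentz}.  Conversely, the usual norm of \(L_p(0,1)\) is
almost transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}\textup{(iii)}]
An infinite-dimensional factor is not subhomogeneous.  By (i), an almost
transitive renorming therefore yields an invariant normal state.  The
two remaining implications are consequences of known results, and we
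include the arguments.

Suppose that \(\nu\) is an invariant normal state on \(\cZ\).  Then
\(\cM\) is of type III, and \(\nu\) is faithful because the flow is
ergodic.  Let \((\cN_0,\tau_0,\theta^0)\) be the triple
\((\cN,\tau,\theta)\) associated with \(\cR_\infty\); here \(\cN_0\) is
a factor.  Form the injective algebra
\[
 \mathcal P=(\cN_0\vt\cZ)\rtimes_{\theta^0\otimes\theta}\mathbb R .
\]
The action scales the trace \(\tau_0\otimes\nu\) by \(e^{-s}\), so the
flow of weights of \(\mathcal P\) is \((\cZ,\theta)\).  In particular,
\(\mathcal P\) is a factor of type III.  By the theorems of Connes,
Krieger, and Haagerup, injective type III factors with separable
predual are determined by their flows of weights
\cite[Chapter~XVIII]{Takesaki}.  Hence \(\mathcal P\cong\cM\), and
likewise \(\cM\vt\cR_\infty\cong\cR_\infty\).  The equivariant map
\(\mathrm{id}\otimes\nu\) extends to a faithful normal conditional
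expectation from \(\mathcal P\) onto
\(\cN_0\rtimes\mathbb R\cong\cR_\infty\).  There is also such an
expectation from \(\cM\vt\cR_\infty\) onto \(\cM\).  It follows that
each of \(L_p(\cM)\) and \(L_p(\cR_\infty)\) is isometric to a
complemented subspace of the other \cite[Section~2]{JX}.  Both algebras
absorb \(B(\ell_2)\), so each of the two spaces contains its own
\(\ell_p\)-sum as a complemented subspace.  Pe{\l}czy\'nski's
decomposition method gives \(L_p(\cM)\simeq L_p(\cR_\infty)\).

Finally, we check that the norm of \(L_p(\cR_\infty)\) is almost
transitive.  Left and right multiplications by unitaries are surjective
isometries.  By \cite{CS}, the unitary orbit of any normal state of
\(\cR_\infty\) is norm dense in the set of normal states.  The map
\(h\mapsto h^{1/p}\) from \(L_1^+\) to \(L_p^+\) is continuous
\cite{Ricard}, so the orbit of any positive unit vector of
\(L_p(\cR_\infty)\) approximates all positive unit vectors.  Now let
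\(x=v|x|\) be the polar decomposition of a unit vector.  Choose
projections \(e_k\uparrow v^*v\) with \(e_k\ne v^*v\).  The nonzero
projections \(1-e_k\) and \(1-ve_kv^*\) are equivalent, so \(ve_k\)
extends to a unitary \(u_k\).  Then
\(\|u_k|x|-x\|_p\leq2\|(1-e_k)|x|\|_p\to0\).  Thus \(x\) lies in the
closure of the orbit of \(|x|\).
\end{proof}

\section{Lorentz--Schatten ideals}\label{sec:lorentz}

Fix \(1<p,q<\infty\).  Let \(\sigma_k(x)\) be the sum of the \(k\)
largest singular values of a compact operator \(x\).  We use the norm
\[
 \|x\|_{p,q}=\Bigl(\sum_{k=1}^\infty k^{q/p-q-1}\sigma_k(x)^q\Bigr)^{1/q},
\]
which is equivalent to the usual Lorentz quasi-norm by Hardy's
inequality.  The space \(\cC_{p,q}\) is reflexive, and its dual is
isomorphic to \(\cC_{p',q'}\).

Each \(\sigma_k\) is a norm, and \(\sigma_k(x)\leq k\|x\|_\infty\).  The
formula above therefore represents \(\cC_{p,q}\) isometrically as a
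subspace of an \(\ell_q\)-sum, in such a way that convergence in
operator norm implies coordinatewise convergence.  Consequently, if
\((y_n)\) is bounded in \(\cC_{p,q}\) and \(\|y_n\|_\infty\to0\), then
\begin{equation}\label{eq:flat}
 \|x+y_n\|_{p,q}^q-\|y_n\|_{p,q}^q\longrightarrow\|x\|_{p,q}^q
 \qquad(x\in\cC_{p,q}).
\end{equation}
If such a sequence is normalized, then it has a subsequence equivalent
to the unit vector basis of \(\ell_q\).

As in \cite{DR}, we use isometries to move copies of \(\ell_r^n\) to a
prescribed point.  Here one subdivision is enough, because the factor
\(n^{1/2-1/r}\) makes the signed sums small in operator norm.

\begin{proposition}\label{prop:type}
If a closed subspace \(X\subset\cC_{p,q}\) has an almost transitive
renorming, then \(X\) has type \(s\) for every \(s<2\).
\end{proposition}

\begin{proof}
Let \(\|\cdot\|_*\) be the renorming, and let \(\alpha\) and \(\beta\) be
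the infimum and the supremum of \(\|x\|_{p,q}\) on its unit sphere.
Suppose that the supremum \(r\) of the types of \(X\) is less than
\(2\).  By the Maurey--Pisier theorem \cite{MP}, for each \(n\geq2\)
there are \(f_1,\ldots,f_{2n}\in X\), depending on \(n\), such that
\[
 (1-1/n)\|(t_i)\|_r\leq\Bigl\|\sum_{i=1}^{2n}t_if_i\Bigr\|_*\leq\|(t_i)\|_r
\]
for all real scalars \(t_i\).  Put
\[
 u_n=n^{-1/r}\sum_{i=1}^nf_i,\qquad
 v_n=n^{-1/r}\sum_{i=1}^n\eps_if_i,\qquad
 w_n=n^{-1/r}\sum_{i=1}^n\eps_if_{n+i}.
\]
Fix \(x\in X\) with \(\|x\|_*=1\).  After applying an isometry to all the
\(f_i\), we may assume that \(\|u_n-x\|_*\leq2/n\).  For
\(\max\{p,2\}<m<\infty\), the ideal \(\cC_{p,q}\) is continuously
included in \(\cC_m\), which has type \(2\) \cite{TJ}.  We can therefore
choose the signs so that
\[
 \|v_n\|_\infty+\|w_n\|_\infty\leq Cn^{1/2-1/r},
\]
with \(C\) independent of \(n\).  Thus \eqref{eq:flat} applies to
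multiples of \((v_n)\) and \((w_n)\).  Note also that \(\|v_n\|_*\to1\)
and \(\|w_n\|_*\to1\).

Let \(0<\delta<1\).  We have
\[
 \tfrac12\bigl(\|u_n+\delta v_n\|_*^r+\|u_n-\delta v_n\|_*^r\bigr)
 \leq\tfrac12\bigl((1+\delta)^r+(1-\delta)^r\bigr)\leq(1+\delta^2)^{r/2}.
\]
Hence
\[
 \limsup_n\min_\pm\|x\pm\delta v_n\|_*\leq(1+\delta^2)^{1/2},
 \qquad
 \lim_n\|x+\delta w_n\|_*=(1+\delta^r)^{1/r}.
\]
Combining these relations with \eqref{eq:flat}, we obtain
\begin{align*}
 \|x\|_{p,q}^q+\alpha^q\delta^q&\leq\beta^q(1+\delta^2)^{q/2},\\
 \|x\|_{p,q}^q+\beta^q\delta^q&\geq\alpha^q(1+\delta^r)^{q/r}.
\end{align*}
Take the supremum over \(x\) in the first inequality and the infimum in
the second.  This gives
\[
 1+(\alpha\delta/\beta)^q\leq(1+\delta^2)^{q/2},
 \qquad
 (1+\delta^r)^{q/r}\leq1+(\beta\delta/\alpha)^q .
\]
As \(\delta\to0\), the first estimate forces \(q\geq2\) and the second
forces \(q\leq r\).  This contradicts \(r<2\).
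\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
Let \(X\) be a closed subspace of \(\cC_{p,q}\) which is not isomorphic
to a Hilbert space.  We first recall why \(X\) contains \(\ell_q\); for
the Schatten classes, compare \cite{AL}.  Let \(\pi_d\) be the projection
onto the first \(d\) coordinates of \(\ell_2\).  The map
\[
 x\longmapsto x-(1-\pi_d)x(1-\pi_d)
\]
takes values in operators of rank at most \(2d\), on which
\(\|\cdot\|_{p,q}\) is equivalent to the Hilbert--Schmidt norm.  Hence
this map is not bounded below on \(X\) for any \(d\).  We can thus choose
unit vectors \(x_n\in X\) and integers \(d_1<d_2<\cdots\) with
\[
 \|x_n-(\pi_{d_{n+1}}-\pi_{d_n})x_n(\pi_{d_{n+1}}-\pi_{d_n})\|_{p,q}
 \leq2^{-n}.
\]
The finite sums \(\sum_n\pm x_n\) are uniformly bounded in operator
norm.  They are not uniformly bounded in \(\cC_{p,q}\), since this space
contains no copy of \(c_0\).  So \(X\) contains a normalized sequence
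tending to zero in operator norm, and therefore a copy of \(\ell_q\).

If \(q<2\), Proposition~\ref{prop:type} now shows that \(X\) has no
almost transitive renorming.  The assertion about quotients for \(q>2\)
follows from Lemma~\ref{lem:dual}.  The converse statements hold because
Hilbert norms are transitive.

The space \(\cC_{p,q}\) contains \(\ell_q\), so it has no almost
transitive renorming when \(q\ne2\).  If \(p<2\), the signed sums of
\(n\) diagonal matrix units have norm of order \(n^{1/p}\).  Hence
\(\cC_{p,2}\) has no type greater than \(p\), and
Proposition~\ref{prop:type} applies again.  The case \(p>2\), \(q=2\)
follows by Lemma~\ref{lem:dual}.  The remaining space \(\cC_{2,2}\) is
the Hilbert--Schmidt class.
\end{proof}

\end{document}
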